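\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Asymptotic Shape of Pentagram Orbits\\ and Pentagram Spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\medskip}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\C{\mathcal{C}}
\def\diam{\operatorname{diam}}

\begin{document}
\maketitle

\section{Introduction}

The shortest diagonals of a convex polygon $P$ cut out a smaller convex polygon $T(P)$. The map $T$ is the {\it pentagram map}. Schwartz [{\bf Sch1}] proved that the polygons $T^m(P)$ shrink to a point. He also proved that a pentagon becomes exponentially long and thin as it shrinks, unless it is projectively regular. In [{\bf Sch3}] he introduced {\it pentagram spirals}, bi-infinite paths preserved by a power of $T$, and showed that the properly locally convex (PLC) ones also converge to a point.

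This paper determines what one sees on magnifying the limit point, for every convex polygon and every PLC spiral. There are three possibilities, and an explicit $3\times3$ matrix decides between them. On the way we prove Schwartz's conjecture that his invariant $Z$ has a single critical point.

Here is the earlier work closest to ours.

\begin{enumerate}
\item The pentagram map is completely integrable on projective classes of polygons [{\bf OST1}], [{\bf OST2}], [{\bf Sol}]. Mar\'{\i} Beffa [{\bf MB}] found a Lax representation for twisted spirals of type $(n,1)$. Projective classes, however, do not record whether a polygon is round or thin.

\item Glick [{\bf Gli}] found an operator which is conserved by $T$ and has the limit point of a convex polygon as an eigenvector. Izosimov [{\bf Izo}] applied it to the backward orbit. Aboud and Izosimov [{\bf AI}] identified it with the first derivative of a monodromy.

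\item Zwierzy\'nski [{\bf Zwi}] found the asymptotic shape of pentagons, nondegenerate hexagons and Poncelet polygons. These orbits are generated by a single projective transformation. For general polygons with $n\geq7$ vertices he conjectured that distinct real eigenvalues of Glick's operator lead to flattening along one of the two invariant lines through the limit point. He left the case of a subdominant non-real pair without a prediction.

\item In [{\bf Sch3}, \S7.2] Schwartz asked for which types $(n,k)$ every PLC spiral is {\it quasi-logarithmic}, meaning roughly that it does not degenerate under magnification. He also conjectured that the logarithmic spiral, and likewise the regular polygon, is the only maximum and the only critical point of $Z$ [{\bf Sch3}, Conjecture 7.3]. He had proved the maximality for inscribed polygons [{\bf Sch2}]. Related inequalities for configurations on the projective line are in [{\bf Tab}] and [{\bf Ogr}].
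\end{enumerate}

We treat polygons and spirals together. Throughout, $n\geq4$, $0\leq k<n$, and $(n,k)\neq(4,0)$. A {\it seed\/} of type $(n,k)$ is a strictly convex polygon $A_1,\dots,A_n$ in the projective plane, with a point $B_i$ inside the side $A_iA_{i+1}$ for each $i>n-k$. We call these $k$ sides {\it marked}. Let $\C(n,k)$ be the space of projective classes of seeds. For $k\geq1$ it is the space of labeled PLC spirals of type $(n,k)$, and it carries the shift map $T_{n,k}$.

The {\it orbit\/} of a seed $S$ is the sequence $S_m$, $m\in\Z$, where $S_m=T_{n,k}^m(S)$ if $k\geq1$ and $S_m=T^m(S)$ if $k=0$. The convex regions $K_m$ bounded by these seeds are nested.

Let $A_i^-$ and $A_i^+$ be the neighbors of $A_i$ in the cyclic order of the $n+k$ points of the seed. Lift points to $\R^3$, write $[\cdot,\cdot,\cdot]$ for the determinant, and let
$$\pi(v;u,w):\ x\mapsto \frac{[u,x,w]}{[u,v,w]}\,v$$
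be the projection onto $v$ along the line $uw$. It does not depend on the lifts. Define
\begin{equation}\label{G}
G=\sum_{i=1}^n\pi(A_i;A_i^-,A_i^+)-\sum_{i=n-k+1}^n\pi(A_i;A_i^+,A_{i+1}^+).
\end{equation}
When $k=0$, the operator $nI-G$ is Glick's. Our first result extends his theorem to spirals.

\begin{theorem}\label{operator}
The operator $G$ is constant along an orbit. Its eigenvalue of least real part is real and simple. The corresponding eigenvector is the point $\bigcap K_m$, and the corresponding left eigenvector is the line whose complement is $\bigcup K_m$.
\end{theorem}

For polygons, $Z$ is the product of the cross ratios of the four lines joining each vertex to its four nearest neighbors. The general definition is in \S\ref{defZ}. In \S4 we prove Schwartz's conjecture in a stronger form.

\begin{theorem}\label{energy}
There are global coordinates $\C(n,k)\cong\R^{2n-8+k}$ in which $-\log Z$ tends to $+\infty$ at infinity and has positive definite Hessian everywhere. The only critical point of $Z$ is its maximum. This point is the logarithmic pentagram spiral if $k\geq1$, and the regular polygon if $k=0$.
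\end{theorem}

In particular, every convex $n$-gon satisfies $Z\leq(1+2\cos(2\pi/n))^{-2n}$, with equality only in the projectively regular case.

Say that a seed is in {\it standard position\/} if the point in Theorem \ref{operator} is the origin, the line is at infinity, and the vertices run counterclockwise. Then $G$ is block diagonal. We write $\bar G$ for its $2\times2$ block, which acts on $\R^2$. We measure thinness by
$$\varepsilon_m=\diam(K_m)^2/\operatorname{area}(K_m).$$
We say that $K_m$ {\it flattens along\/} a line if the distance from that line tends to $0$ uniformly on $K_m/\diam(K_m)$. Our main result is proved in \S5 and \S6.

\begin{theorem}\label{main}
Take any convex polygon or seed in standard position.
\begin{enumerate}
\item If $\bar G$ has non-real eigenvalues or is scalar, then $\varepsilon_m$ is bounded.
\item If $\bar G$ is a nontrivial Jordan block, then $\varepsilon_m/(1+m^2)$ lies between two positive constants. As $m\to\pm\infty$, $K_m$ flattens along the eigenline.
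\item If $\bar G$ has distinct real eigenvalues, then $\varepsilon_m\geq ce^{c|m|}$ for some $c>0$. As $m\to+\infty$, $K_m$ flattens along the eigenline of the larger eigenvalue. As $m\to-\infty$, it flattens along the other one.
\end{enumerate}
\end{theorem}

A projective change of chart is a diffeomorphism near the limit point, so the conclusions for $m\to+\infty$ hold in any affine chart containing $K_0$. Thus the theorem proves the convex case of the conjecture in Item 3, says which line is selected, and settles the remaining spectral types. In \S7 we answer Schwartz's question.

\begin{theorem}\label{QL}
A PLC pentagram spiral is quasi-logarithmic if and only if it falls under Case 1 of Theorem \ref{main}. For every type other than $(5,0)$, each of Cases 1 and 3 holds on a nonempty open subset of $\C(n,k)$. Hence there is no type all of whose spirals are quasi-logarithmic.
\end{theorem}

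The idea behind Theorem \ref{main} is to use the {\it second\/} derivative of the monodromy. One of its matrix entries is monotone as one moves outward along an eigenline of $\bar G$, and a convexity argument fixes the sign of this entry. The use of monotonicity is in the spirit of Johnson's work on exponential dichotomy [{\bf Joh}]. We do not use integrability.

\section{Preliminaries}

\subsection{The Array of Points}

We recall the following from [{\bf Sch3}, \S3]. The orbit of a seed is defined for all $m\in\Z$ and consists of seeds, each depending continuously and projectively naturally on $S_0$. Its points form an array $P^t_j$, with $t\in\Z$ and $j\in\Z+t/2$, such that
$$P^{t+1}_{j+1/2}=(P^t_{j-1}P^t_{j+1})\cap(P^t_jP^t_{j+2}).$$
The array is invariant under the translation $V=(n+k/2,-k)$ of the index $(j,t)$. We call the rows $P^t$ {\it paths\/} and the oriented segments $P^t_jP^t_{j+1}$ {\it edges}.

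When $k=0$, the seed $S_m$ is $P^m$, and $T_{n,0}$ will denote cyclic relabeling. When $k\geq1$, the seed $S_m$ has $A_1=P^0_m$. If $A_i=P^t_j$, then $A_i^+=P^t_{j+1}$. If moreover side $i$ is marked, then $A_{i+1}=P^{t-1}_{j+3/2}$.

In local arguments we write $v_j$, $j\in\Z$, for consecutive vertices of a path $P^t$, and
$$u_j=(v_jv_{j+1})\cap(v_{j+2}v_{j+3})$$
for those of $P^{t-1}$. A marked side thus carries the points $A_i=v_0$, $B_i=v_1$, $A_{i+1}=u_0$.

Any finite part of the array lies in some $K_m$. The next lemma refers to an affine chart containing such a $K_m$, oriented counterclockwise.

\begin{lemma}\label{local}
\ 
\begin{enumerate}
\item[(a)] Each edge runs counterclockwise along a side of some $K_m$, and each path turns strictly left at each vertex.
\item[(b)] The points $u_{-2},v_0,v_1,u_0$ are distinct and lie in this order on a line.
\item[(c)] There is an $N=N(n,k)$ such that $K_{m+N}\subset\operatorname{int}K_m$, and such that the convex hull of any $N$ consecutive vertices of a path contains some $K_m$.
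\end{enumerate}
\end{lemma}

\startproof
This is clear for $k=0$. For $k\geq1$, every vertex $v_0$ begins a marked side of some $S_m$, so $v_1$ is strictly between $v_0$ and $u_0$. Likewise $v_2$ is strictly between $v_1$ and $u_1=A_{i+1}^+$, which proves (a). The point $u_{-1}$ lies beyond $v_0$ on the line $v_{-1}v_0$. Hence the line $v_0v_1$ separates $u_{-1}$ from $v_2$, and $u_{-1},v_1,v_2,u_1$ are in order. This is (b).

By (b), each vertex of $P^t$ is interior to the convex hull of four consecutive vertices of $P^{t-1}$. For a vertex of $S_{m+N}$ with $N$ large, these four points belong to seeds $S_{m'}$ with $m'\geq m$. This gives the first half of (c). It also shows that the convex hull of a long stretch of $P^t$ contains long stretches of $P^{t+1},\dots,P^{t+2k}$, and hence all the vertices of some $S_m$.
\endproof

\subsection{The Invariant $Z$}\label{defZ}

Write $[a,b,c]$ for $[v_a,v_b,v_c]$. The two flag invariants $x^\pm(v_0)$ of [{\bf Sch3}] and their product $\chi=x^-x^+$ are given by
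$$x^-(v_0)=\frac{[-2,-1,1]\,[0,1,2]}{[-2,0,1]\,[-1,1,2]},\qquad
\chi(v_0)=\frac{[-2,-1,0]\,[0,1,2]}{[-2,0,1]\,[-1,0,2]}.$$
Label the step from $(j-\frac12,t+1)$ to $(j,t)$ by $x^-(P^t_j)$, and the step from $(j,t)$ to $(j+\frac12,t+1)$ by $x^+(P^t_j)$. Then $Z$ is the product of the labels along a zigzag from an index to its translate by $V$. By [{\bf Sch3}, \S4.4], this product depends neither on the zigzag nor on its starting point. So $Z$ is invariant under $T$ and $T_{n,k}$. The zigzag through the points of the seed gives
\begin{equation}\label{Z}
Z=\prod_{i=1}^n\chi(A_i)\prod_{i=n-k+1}^n x^-(B_i).
\end{equation}

\section{The Conserved Operator}

\subsection{A Flat Connection}

Regard the edges of the array, distinguished by their indices, as the nodes of a triangular lattice. There are three kinds of step from the edge $e=v_0v_1$, and we attach an operator $\omega(e,e')$ to each.
$$\begin{array}{lll}
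\text{forward:}& e'=v_1v_2,&\omega=\pi(v_1;v_0,v_2),\\
\text{outward right:}& e'=u_{-1}u_0,&\omega=-\pi(v_0;v_1,v_2),\\
\text{outward left:}& e'=u_{-2}u_{-1},&\omega=\pi(v_1;v_{-1},v_0)-I.
\end{array}$$
Set $\omega(e',e)=-\omega(e,e')$.

\begin{lemma}\label{flat}
Around each triangle of the lattice, the three operators $\omega$ commute and sum to zero.
\end{lemma}

\startproof
Given three non-collinear points, consider the projection onto each along the line through the other two. These three projections commute and sum to $I$. The lattice triangles are of two kinds,
$$\{v_0v_1,\ v_1v_2,\ u_{-1}u_0\}\quad\text{and}\quad\{v_0v_1,\ u_{-2}u_{-1},\ u_{-1}u_0\}.$$
For the first kind use the points $v_0,v_1,v_2$. For the second use $u_{-1},v_0,v_1$, which span the lines $v_{-1}v_0$, $v_1v_2$ and $u_{-2}u_0$.
\endproof

It follows that there is a matrix-valued function $\Phi$ on edges, unique up to an additive constant, with $\Phi(e')-\Phi(e)=\omega(e,e')$. It also follows that the product of the matrices $\exp(\tau\omega)$ along a lattice path, taken from left to right, depends only on the endpoints. (Similar products of $2\times2$ matrices occur in [{\bf AFIT}].) Let $M_e(\tau)$ be the product from $e$ to $e+V$. For adjacent edges,
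\begin{equation}\label{conj}
M_{e'}=\exp(-\tau\omega)\,M_e\,\exp(\tau\omega),\qquad\omega=\omega(e,e').
\end{equation}

Fix a seed of the orbit. Let $e_i$ be the edge ending at $A_i$, indexed so that $e_{i+n}=e_i+V$. To go from $e_i$ to $e_{i+1}$ one takes a forward step, followed by an outward right step if side $i$ is marked. The operators of these steps are $a=\pi(A_i;A_i^-,A_i^+)$ and $-f=-\pi(A_i;A_i^+,A_{i+1}^+)$. Put $N_i=a$ if side $i$ is unmarked and $N_i=a-f$ if it is marked. Then
$$N_i=\Phi(e_{i+1})-\Phi(e_i),\qquad G=\sum_{i=1}^nN_i.$$
Since $af=f$, we have $\exp(\tau a)\exp(-\tau f)=I+(e^\tau-1)(a-f)$. Therefore
$$M_{e_r}=\prod_{i=r}^{r+n-1}\bigl(I+(e^\tau-1)N_i\bigr).$$
Comparing Taylor coefficients in (\ref{conj}), we find that $M_e=I+\tau G+\tau^2H_e+O(\tau^3)$ with the same $G$ for all $e$, and that
\begin{equation}\label{H}
H_{e'}-H_e=G\omega-\omega G,\qquad H_{e_r}=\tfrac12G+\sum_{r\leq i<l<r+n}N_iN_l.
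\end{equation}
In particular $G$ is constant along the orbit.

\subsection{The Limit Point and the Limit Line}

Lift the seed to the convex cone over it, and write $N_i=A_i\otimes\nu_i$ with $\nu_i$ a linear form.

If side $i$ is unmarked, then $\nu_i(A_i)=1$ and $\nu_i$ vanishes at $A_i^-$ and $A_{i+1}$. If side $i$ is marked, then $\nu_i$ vanishes at $A_i$ and $B_i$, hence on the whole side. In this case $\nu_i(A_i^-)<0$, because $A_i^-$ and $A_i$ lie strictly on the same side of the chord $A_i^+A_{i+1}^+$. In both cases $\nu_i(A_l)\leq0$ for $l\neq i$, with strict inequality unless $l=i\pm1$.

So $(2I-G)A_l$ is a nonnegative combination of the vertices. The coefficients of $A_l$ and of all vertices not adjacent to it are positive. Hence $2I-G$ maps the cone, minus its apex, into its interior. By the Perron--Frobenius theorem for cones, $2I-G$ has a simple positive eigenvalue exceeding the others in modulus. Its eigenvector is interior to the cone, and its left eigenvector is positive on the cone minus the apex.

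This applies to every $S_m$ with the same $G$. We obtain a point interior to all the $K_m$ and a line disjoint from all of them. This proves Theorem \ref{operator}, apart from the fact that the $K_m$ shrink to the point and exhaust the complement of the line. That fact is essentially in [{\bf Sch1}] and [{\bf Sch3}], and we recover it in \S\ref{frames}.

In standard position, Lemma \ref{local} has two consequences which we use often. The origin is strictly to the left of the line of every edge. A nonzero linear function on $\R^2$ takes both signs on any $N$ consecutive vertices of a path.

\section{Convexity of the Invariant}

\subsection{A Formula without Subtraction}

Lift the $A_i$ to the cone over the seed, so that $[A_i,A_j,A_l]>0$ for cyclically ordered triples. Put $\Delta_i=[A_{i-1},A_i,A_{i+1}]$, and use the lifts
$$A_i^+=A_{i+1}+p_iA_i,\qquad A_{i+1}^-=A_i+q_iA_{i+1}.$$
Here $q_i=1/p_i>0$ on a marked side and $p_i=q_i=0$ on an unmarked side.

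\begin{lemma}\label{formula}
We have $1/Z=\prod_{i=1}^n\alpha_i\beta_i$, where
\begin{equation}\label{ab}
\alpha_i=\frac{[A_{i-1},A_i,A_{i+1}^+]+q_{i-1}\Delta_{i+1}/\alpha_{i-1}}{\Delta_i},\qquad
\beta_i=\frac{[A_i^-,A_i^+,A_{i+1}^+]}{\Delta_i}.
\end{equation}
\end{lemma}

Indices are taken mod $n$. The recursion starts at $i=2$, because $q_1=0$.

\startproof
Consider the path with $v_0=A_i$ and $v_1=A_i^+$. We define
$$\alpha_i=\frac{[v_{-1},v_0,A_{i+1}^+]}{[-1,0,1]},\quad
\beta_i=\frac{[v_{-1},v_1,A_{i+1}^+]}{[-1,0,1]},\quad
\gamma_i=\frac{[-2,-1,0]}{[-2,0,1]\,[-1,0,1]},$$
and check (\ref{ab}) at the end. None of these depends on the lifts of $v_{-1}$ and $v_{-2}$. We claim that the factors of (\ref{Z}) with index $i$ have product $\gamma_i/(\gamma_{i+1}\alpha_i\beta_i)$. The product formula then follows by telescoping.

If side $i$ is unmarked, then $A_{i+1}^+=v_2$, and the claim follows by substituting the definitions.

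If side $i$ is marked, then $A_{i+1}=u_0=v_1-p_iv_0$ and $A_{i+1}^+=u_1$. The point $u_{-1}=(v_{-1}v_0)\cap(v_1u_1)$ has the lift $\alpha_iv_1-u_1$. In $\gamma_{i+1}$ we may replace $u_{-2}$ by $v_0$, since the two lie on a line through $u_0$. Thus
$$\gamma_{i+1}=\frac{[v_0,u_{-1},u_0]}{[v_0,u_0,u_1]\,[u_{-1},u_0,u_1]}=\frac1{\alpha_ip_i\Delta_{i+1}}.$$
On the other hand,
$$\chi(v_0)\,x^-(v_1)=\gamma_i\cdot\frac{[-1,0,1]\,[0,1,2]}{[-1,1,2]}\cdot\frac{[1,2,3]}{[0,2,3]}
=\gamma_i\cdot\frac{\Delta_{i+1}}{\beta_i}\cdot p_i.$$
In the middle factor we replaced $v_2$ by $u_1$, which lies on the line $v_1v_2$. In the last we used $[u_0,v_2,v_3]=0$. This proves the claim.

In $\beta_i$ we may replace $v_{-1}$ by $A_i^-$, which lies on the line $v_{-1}v_1$. This gives the second formula in (\ref{ab}). In $\alpha_{i+1}$, the predecessor of $A_{i+1}$ on its path matters only up to scale and modulo $A_{i+1}$. In this sense it equals $A_i-(q_i/\alpha_i)A_{i+2}$, whether or not side $i$ is marked. This gives the first formula.
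\endproof

Since $A_{i+1}^+=A_{i+2}+p_{i+1}A_{i+1}$, the partial products $\Pi_i=\alpha_2\cdots\alpha_i$ satisfy
$$\Delta_i\Pi_i=\bigl([A_{i-1},A_i,A_{i+2}]+p_{i+1}\Delta_i\bigr)\Pi_{i-1}+q_{i-1}\Delta_{i+1}\Pi_{i-2}.$$
Expanding $\beta_i$ produces only cyclically ordered triples. So $Z^{-1}\prod\Delta_i^2$ is a polynomial with nonnegative coefficients in the $p_i$, the $q_i$, and the brackets $[A_i,A_j,A_l]$ with $i<j<l$.

\subsection{Coordinates}

Send the line $A_{n-1}A_n$ to infinity, with $A_n$ in the vertical direction. The rest of the polygon becomes the graph of a convex function. Writing the homogenizing coordinate first in this subsection, we have
$$A_1=(1,0,0),\qquad A_{n-1}=(0,1,\sigma_{n-2}),\qquad A_n=(0,0,1),$$
$$A_{i+1}-A_i=d_i(0,1,\sigma_i)\qquad(1\leq i\leq n-3).$$
Convexity says exactly that the widths $d_i$ and the jumps in slope $c_i=\sigma_i-\sigma_{i-1}$ are positive. The remaining projective freedom is used up by setting $\sigma_1=0$ and $d_1=c_2=1$. Our coordinates on $\C(n,k)$ are the logarithms of
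$$d_2,\dots,d_{n-3},\qquad c_3,\dots,c_{n-2},\qquad p_{n-k+1},\dots,p_n.$$
They are an elementary substitute for the cluster coordinates of [{\bf MOT}].

For increasing indices $i,j,l\leq n-2$,
$$[A_i,A_j,A_l]=\sum_{i\leq r<j\leq s<l}d_rd_s(\sigma_s-\sigma_r),\qquad [A_i,A_j,A_n]=\sum_{i\leq r<j}d_r,$$
$$[A_i,A_j,A_{n-1}]=\sum_{i\leq r<j}d_r(\sigma_{n-2}-\sigma_r),\qquad [A_i,A_{n-1},A_n]=1.$$
These are polynomials in the $d_i$ and $c_i$ with nonnegative coefficients, and every $\Delta_i$ is a monomial. Hence $1/Z$ is a Laurent polynomial with positive coefficients in the $d_i$, $c_i$ and $p_i$.

\begin{lemma}\label{proper}
For each $\delta>0$, the set $\{Z\geq\delta\}$ is compact.
\end{lemma}

\startproof
Put $a_i=[A_{i-1},A_i,A_{i+2}]/\Delta_i$ and $b_i=[A_{i-2},A_i,A_{i+1}]/\Delta_i$. By Lemma \ref{formula},
$$1/Z\geq\prod_i(a_i+p_{i+1})(b_{i+1}+q_{i-1}).$$
Once the $d_i$ and $c_i$ are confined to a compact set, this bounds each $p_i$ and $q_i$. So we may assume $n\geq5$, and it suffices to show that a bound on $\prod a_ib_i$ confines the $d_i$ and $c_i$. We have
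$$a_i=1+\frac{d_{i+1}}{d_i}\Bigl(1+\frac{c_{i+1}}{c_i}\Bigr)\qquad(2\leq i\leq n-4),$$
$$b_{i+1}=1+\frac{d_{i-1}}{d_i}\Bigl(1+\frac{c_i}{c_{i+1}}\Bigr)\qquad(2\leq i\leq n-3).$$
The other $a_i$ satisfy
$$a_1=1+\frac{d_2}{d_1},\quad a_{n-3}=\frac{1+c_{n-2}/c_{n-3}}{d_{n-3}},\quad a_{n-2}=\frac1{c_{n-2}},\quad a_{n-1}\geq d_{n-3}c_{n-2},$$
and $a_n=1$. Their product is at least $(1+d_2/d_1)(1+c_{n-2}/c_{n-3})$. The other $b_i$ are $b_{n-1}=b_2=1$, $b_n=\sum d_r\geq1$ and $b_1=\sum c_r\geq1$. Thus a bound on $\prod a_ib_i$ bounds all the ratios $(d_{i+1}/d_i)^{\pm1}$, and then all the ratios $(c_{i+1}/c_i)^{\pm1}$.
\endproof

In our coordinates $y$, the function $-\log Z$ has the form $\log\sum_\rho C_\rho e^{\langle\rho,y\rangle}$ with $C_\rho>0$. The convexity of such functions is classical; see [{\bf Ish}] for its use in finding fixed points on cluster varieties. The second derivative in a direction $w$ is the variance of $\langle\rho,w\rangle$ with respect to positive weights. If it vanished, $-\log Z$ would be affine on a whole line, contradicting Lemma \ref{proper}. So the Hessian is positive definite, and $Z$ has exactly one critical point, its maximum.

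\subsection{The Maximum}\label{LPS}

For $k\geq1$, the {\it logarithmic pentagram spiral\/} of [{\bf Sch3}, \S7.3] has vertices $z^j$, where $z=re^{i\theta}$ satisfies
\begin{equation}\label{log}
r<1,\qquad\frac{2\pi}{n+k}<\theta<\frac{2\pi}n,\qquad(z+\bar z)^k=z^{n+k}(1+\bar z)^k.
\end{equation}

The maximum of $Z$ is unique, so it is fixed by $T_{n,k}$. Put it in standard position. There is a projective transformation $\Lambda$ with $\Lambda P^t_j=P^t_{j+1}$. It commutes with $G$, so it is a linear map of $\R^2$.

Suppose $\Lambda$ had a real left eigenvector $Y$. Since $Y(v_j)$ takes both signs, its signs would alternate. This is impossible, because the segments $v_0v_2$ and $v_1v_3$ meet. So in a suitable complex coordinate $\Lambda$ is multiplication by $z=re^{i\theta}$, with $0<\theta<\pi$.

If $v_j=z^j$, then
$$u_0=z+\frac{|z|^2(z-1)}{z+\bar z}=z\zeta,\qquad\zeta=\frac{z(1+\bar z)}{z+\bar z}.$$
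Lemma \ref{local}(b) forces $\theta<\pi/2$, and then $\arg\zeta=\theta-\arg(1+z)\in(0,\theta)$. The ratio $A_{i+1}/A_i$ is $z$ on unmarked sides and $z\zeta$ on marked sides. Since the seed winds once around the origin,
\begin{equation}\label{close}
r^n|\zeta|^k=1,\qquad n\theta+k\arg\zeta=2\pi.
\end{equation}
For $k=0$ this is the regular polygon. For $k\geq1$ we obtain (\ref{log}), where $r<1$ comes from Lemma \ref{local}(c).

It remains to see that (\ref{log}) has only one solution. Any solution satisfies (\ref{close}), because $n\theta+k\arg\zeta$ is a multiple of $2\pi$ lying in $(0,4\pi)$. We can rewrite (\ref{close}) as
$$\frac{r^{n/k}|1+z|}{2\cos\theta}=1,\qquad(n+k)\theta-k\arg(1+z)=2\pi.$$
For $0<\theta<\pi/2$, the first expression strictly increases in both $r$ and $\theta$. The second strictly decreases in $r$ and strictly increases in $\theta$. So there is at most one solution, and Theorem \ref{energy} is proved.

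\section{Two Inequalities}

\subsection{Moving Frames}\label{frames}

Fix an orbit in standard position. We lift points to $(X,Y,1)$ and directions to $(X,Y,0)$. A bar denotes the upper left $2\times2$ block of a matrix. The positive constants $c,C$ depend only on the orbit, and $\asymp$ means equality up to a factor between $c$ and $C$.

Let $g_m$ be the matrix whose columns are the vertices $A_1,A_2$ of $S_m$. The seed $g_m^{-1}S_m$ is in standard position. It depends continuously on the projective class of $S_m$, because a simple eigenvector varies continuously. By Lemma \ref{proper}, all these seeds lie in one compact family of seeds in standard position.

Lemma \ref{local}(c) now gives $K_{m+N}\subset\rho K_m$ for a fixed $\rho<1$. Hence $\bigcap K_m=\{0\}$ and $\bigcup K_m=\R^2$, which completes the proof of Theorem \ref{operator}.

Put $F_m=g_m/\sqrt{\det g_m}$ and $|x|_m=|F_m^{-1}x|$. By compactness,
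$$\varepsilon_m\asymp\|F_m\|^2,\qquad|x|_{m+1}\asymp|x|_m.$$
Define the {\it height\/} of the edge starting at $P^t_j$ to be $t$ if $k=0$, and $\lfloor j+t(n/k+1/2)\rfloor$ if $k\geq1$. The height is invariant under $V$. An outward step lowers it by at least $1$ and at most $n+1$. Modulo $V$ there are boundedly many edges of height $m$, and they belong to seeds $S_{m'}$ with $|m'-m|$ bounded. For an edge $e$ of height $m$ we write $|x|_e=|x|_m$. Compactness gives
\begin{equation}\label{bounded}
\|F_m^{-1}\bar GF_m\|\leq C,\qquad\|F_m^{-1}\bar H_eF_m\|\leq C.
\end{equation}

Now fix a nonzero $x\in\R^2$, and define
$$W(e)=\det\bigl(x,\bar\Phi(e)x\bigr),\qquad\varphi(e)=\det\bigl(x,\bar H_ex\bigr).$$
By (\ref{bounded}),
\begin{equation}\label{upper}
|\varphi(e)|\leq C|x|_e^2.
\end{equation}
For computations we make a linear change of coordinates of determinant $1$ so that $x=(1,0)$. Then $W(e)=Y(\Phi(e)x)$ and $\varphi(e)=Y(H_ex)$. Replacing $x$ by $-x$ rotates these coordinates by $\pi$ and changes neither function.

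\subsection{Monotonicity}

Let $y_j=Y(v_j)$. From the definition of $\omega$, the changes in $W$ along the forward, outward right and outward left steps from $v_0v_1$ are, respectively,
\begin{equation}\label{steps}
\frac{y_1(y_2-y_0)}{[0,1,2]},\qquad\frac{y_0(y_2-y_1)}{[0,1,2]},\qquad-\frac{y_1(y_0-y_{-1})}{[-1,0,1]}.
\end{equation}
The denominators are positive. Call the edge $v_0v_1$ {\it crossing\/} if $y_0y_1\leq0$. A {\it chain\/} is a sequence of crossing edges, each obtained from the previous one by an outward step.

\begin{lemma}\label{monotone}
Every crossing edge begins an infinite chain. The function $W$ does not increase along a chain. In the two steps following an edge $e$ of the chain, it decreases by an amount $\asymp|x|_e^2$.
\end{lemma}

\startproof
We may assume $y_0\leq0\leq y_1$. The line of an edge misses the origin, so $Y$ has at most one zero on it. Hence $Y(u_{-2})<0<Y(u_0)$ by Lemma \ref{local}(b).

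The edge $u_{-1}u_0$ is crossing exactly when $Y(u_{-1})\leq0$. Since $u_{-1},v_1,v_2$ are in order, we then have $y_1<y_2$. By (\ref{steps}) the change in $W$ is at most $0$, with equality only if $y_0=0$.

The edge $u_{-2}u_{-1}$ is crossing exactly when $Y(u_{-1})\geq0$. Since $v_{-1},v_0,u_{-1}$ are in order, we then have $y_{-1}<y_0$. The change in $W$ is at most $0$, with equality only if $y_1=0$.

Suppose that equality holds, and let $v$ be the endpoint at which $Y$ vanishes. Each endpoint of the new edge is joined to $v$ by the line of an edge, so $Y$ vanishes at neither. The next step therefore strictly decreases $W$.

Thus the decrease over two steps is positive. It is quadratic in $x$. Let $m$ be the height of $e$, apply $g_m^{-1}$ to the array, and replace $x$ by the unit vector $F_m^{-1}x/|x|_m$. This divides the decrease by $|x|_m^2$. Crossing is a closed condition, so we are left with finitely many positive continuous functions on compact sets.
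\endproof

\begin{lemma}\label{slide}
For every edge $e$ there is a crossing edge $e'$ on the same path, at most $N$ steps away, with $W(e')\leq W(e)$.
\end{lemma}

\startproof
Suppose that $e=v_0v_1$ is not crossing. We may assume $y_0\leq y_1$.

Suppose first that $y_1<0$. The origin lies inside the angle $v_0v_1v_2$, so $y_2>y_1$. By (\ref{steps}) the forward step decreases $W$. The new edge is either crossing or of the same kind, and we repeat. This stops within $N$ steps because $Y$ changes sign.

If instead $y_0>0$, then $y_{-1}<y_0$ for the same reason. The backward step changes $W$ by $-y_0(y_1-y_{-1})/[-1,0,1]<0$, and we continue backward.
\endproof

\subsection{Positivity}

Now suppose that $\bar Gx=\lambda x$, and let $\mu$ be the other eigenvalue of $\bar G$. We allow $\mu=\lambda$. Then $Y\circ G=\mu Y$, and (\ref{H}) shows that
\begin{equation}\label{constant}
\varphi(e)+(\lambda-\mu)W(e)\quad\text{is independent of }e.
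\end{equation}
Also $W(e+V)=W(e)$, because $Y(Gx)=0$.

\begin{lemma}\label{positive}
If $x$ is an eigenvector of $\bar G$, then there are edges of arbitrarily large height at which $\varphi>0$.
\end{lemma}

\startproof
{\it Step 1: choice of a seed.} For a seed $S_m$, write $A_l=(X_l,Y_l)$. Choose $a<b<a+n$ so that $A_a$ is a lowest vertex and $A_b$ is a highest vertex. In case of a tie, take the first of the two in counterclockwise order. Call $l$ a {\it right\/} index if $a<l<b$, and a {\it left\/} index if $b<l<a+n$. Then $Y_{l-1}\leq Y_l<Y_{l+1}$ at right indices, and $Y_{l-1}\geq Y_l>Y_{l+1}$ at left indices.

If $k\geq1$, the points $A_{n-k},A_{n-k+1},B_{n-k+1}$ are $P^0_{j-1},P^0_j,P^0_{j+1}$ with $j=m+n-k$. Since $Y$ keeps changing sign along $P^0$, there are arbitrarily large $m$ for which $Y(P^0_{j-1})<Y(P^0_j)\geq Y(P^0_{j+1})$. We take such an $m$, so that $A_b=A_{n-k+1}$. If $k=0$ we take any large $m$. In either case:
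\begin{quote}
$(*)$ If $l$ is a right or left index and side $l-1$ is unmarked, then side $l$ is unmarked too.
\end{quote}

{\it Step 2: weights.} Let $w_l=\nu_l(x)$. The description of $\nu_l$ in \S3.2 shows that $w_l$ is a positive multiple of $Y_{l+1}-Y(A_l^-)$ if side $l$ is unmarked, and of $Y_{l+1}-Y_l$ if it is marked. So $w_l>0$ at right indices and $w_l<0$ at left indices. The equation $Gx=\lambda x$ says that
\begin{equation}\label{moments}
\sum w_l=0,\qquad\sum w_lY_l=0,\qquad\sum w_lX_l=\lambda.
\end{equation}
In the last sum, subtract from $X$ the affine function of $Y$ which agrees with it at $A_a$ and $A_b$. The right and left terms become positive and the other two vanish, so $\lambda>0$. The same argument, applied to an eigenvector for $\mu$, gives $\mu>0$.

{\it Step 3: a concave function.} Let $U_l=Y(\Phi(e_l)A_l)$, so that $U_{l+n}=U_l+\mu Y_l$. Put $e_l^*=e_l$ if side $l-1$ is marked. Otherwise let $e_l^*$ be the outward right neighbor of $e_l$, so that
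$$\Phi(e_l^*)=\Phi(e_l)-\pi(A_{l-1};A_l,A_{l+1}).$$
We always have $N_lA_{l+1}=0$. Also $N_{l-1}A_{l-1}$ is $0$ if side $l-1$ is marked and $A_{l-1}$ if it is not. It follows that the affine function $A\mapsto Y(\Phi(e_l^*)A)$ takes the values $U_{l-1},U_l,U_{l+1}$ at $A_{l-1},A_l,A_{l+1}$. Its derivative with respect to $X$ is $W(e_l^*)$.

Add a constant matrix to $\Phi$ so that the minimum of $W(e_l^*)$ over the right and left indices is $0$. At each such index, the second divided difference of $U$ with respect to $Y$ is $W(e_l^*)$ times that of $X$. So $U$, like $X$, is a concave function of $Y$ on the right arc and a convex function of $Y$ on the left arc.

Let $R$ be the affine function of $Y$ which agrees with $U$ at the indices $a$ and $b$. Let $L$ be the one which agrees with $U$ at $b$ and $a+n$. Then
\begin{equation}\label{chord}
U_l\geq R(Y_l)\ \text{ at right indices},\qquad U_l\leq L(Y_l)\ \text{ at left indices}.
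\end{equation}
This also holds when side $a$ is horizontal. In that case $U_{a+1}-U_a=W(e_{a+1}^*)(X_{a+1}-X_a)\geq0$, and we use concavity from $a+1$ to $b$. A horizontal side $b$ is treated in the same way.

Finally, $R-L=\mu\ell$, where
$$\ell(Y)=-Y_a\,\frac{Y_b-Y}{Y_b-Y_a}.$$
Write $\ell_l=\ell(Y_l)$. Since $Y_a<0<Y_b$, we have $\ell_l\geq0$ and $\ell_l+Y_l\geq0$ for all $l$. At right indices $\ell_l>0$.

{\it Step 4: the inequality.} Let $s$ be a right or left index with $W(e_s^*)=0$. Replacing $x$ by $-x$ exchanges right and left and preserves $(*)$, so we may assume that $s$ is a right index. By (\ref{H}),
$$\varphi(e_{a+1})=\sum_{l=a+1}^{a+n}Y\bigl((\Phi(e_l)-\Phi(e_{a+1}))N_lx\bigr)=\sum_{l=a+1}^{a+n}U_lw_l-\lambda W(e_{a+1}).$$
Hence $\varphi(e_s^*)=\sum U_lw_l-\mu W(e_{a+1})$ by (\ref{constant}). By (\ref{moments}) we may subtract $L(Y_l)$ from $U_l$ in this sum. Also $W(e_{a+1})=W(e_s)-\sum_{a<l<s}Y_lw_l$. Together these give
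\begin{align}\label{sum}
\varphi(e_s^*)={}&\sum_{\rm right}\bigl(U_l-R(Y_l)\bigr)w_l+\sum_{\rm left}\bigl(U_l-L(Y_l)\bigr)w_l\nonumber\\
&+\mu\Bigl(\sum_{a<l<s}(\ell_l+Y_l)w_l+\sum_{s<l<b}\ell_lw_l+D\Bigr),
\end{align}
where $D=\ell_sw_s-W(e_s)$. Every term of the four sums is nonnegative.

If side $s-1$ is marked, then $W(e_s)=0$ and $D>0$. Otherwise sides $s-1$ and $s$ are both unmarked, by $(*)$, and (\ref{steps}) gives
$$w_s=\frac{Y_{s+1}-Y_{s-1}}{\Delta_s},\qquad-W(e_s)=\frac{Y_{s-1}(Y_{s+1}-Y_s)}{\Delta_s}.$$
Since $\ell$ is affine,
$$\Delta_sD=(\ell_{s-1}+Y_{s-1})(Y_{s+1}-Y_s)+\ell_{s+1}(Y_s-Y_{s-1})\geq0.$$
We conclude that $\varphi(e_s^*)\geq0$.

{\it Step 5: strictness.} Suppose that $\varphi(e_s^*)=0$ for every choice of $s$ in Step 4. By (\ref{sum}), equality holds throughout (\ref{chord}). The interpolating functions of Step 3 then depend only on $Y$, so $W(e_l^*)=0$ at every right and left index. Thus each such index can serve as $s$.

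By (\ref{sum}) again, each such index is the last one on its arc, and both sides adjacent to it are unmarked. So there is at most one right index and at most one left index. This forces $n=4$, with all four sides unmarked, which is the excluded type $(4,0)$. Hence $\varphi(e_s^*)>0$ for some $s$. The height of this edge differs from $m$ by a bounded amount.
\endproof

\section{The Asymptotic Shape}

We now prove Theorem \ref{main}.

\subsection{The Bounded Case}

If $\bar G$ has non-real eigenvalues, the quadratic form $Q(x)=\det(x,\bar Gx)$ is definite. If $\bar G$ is scalar, put $Q(x)=\det(x,\bar H_ex)$. In this case every $x\neq0$ is an eigenvector. So $Q$ is independent of $e$ by (\ref{constant}), and positive definite by Lemma \ref{positive}.

In both cases (\ref{bounded}) gives
$$c|x|^2\leq|Q(x)|\leq C|F_m^{-1}x|^2$$
for all $x$ and $m$. Hence $\|F_m\|$ is bounded, and so is $\varepsilon_m$.

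\subsection{The Jordan Block}

Let $x=(1,0)$ be the eigenvector, so that $\bar G=\lambda I+\kappa\,x\otimes Y$ with $\kappa\neq0$. The norm of $F_m^{-1}(x\otimes Y)F_m$ is $|x|_m^2$, so $|x|_m\leq C$ by (\ref{bounded}). By (\ref{constant}) and Lemma \ref{positive}, $\varphi$ is a positive constant. So $|x|_m\geq c$ by (\ref{upper}).

Factor $F_m$ as an upper triangular matrix times a rotation. The diagonal entries of the first factor are $|x|_m^{-1}$ and $|x|_m$. Hence
$$F_m=\begin{pmatrix}1&h_m\\0&1\end{pmatrix}E_m,$$
where $E_m$ is bounded in $SL_2(\R)$. If $e$ has height $m$, then (\ref{bounded}) shows that the $(1,1)$ entry of $H_e$ is $h_m\varphi+O(1)$. By (\ref{H}), the same entry is $\kappa W(e)$ plus a constant. Therefore
$$h_m\varphi=\kappa W(e)+O(1).$$
There are chains starting at arbitrarily large heights. By Lemma \ref{monotone}, $W$ decreases along them at a linear rate, with uniform constants. It follows that
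$$c|m|-C\leq|h_m|\leq C|m|+C.$$
Thus $\varepsilon_m\asymp1+h_m^2\asymp1+m^2$, and $K_m$ flattens along $\R x$ as $m\to\pm\infty$.

\subsection{Distinct Real Eigenvalues}

Let $x$ and $x'$ be eigenvectors for the eigenvalues $\lambda>\mu$, with $\det(x,x')=1$. By (\ref{constant}), $\varphi$ increases when $W$ decreases. Lemmas \ref{positive} and \ref{slide} give crossing edges of arbitrarily large height at which $\varphi>0$. Let $f_0,f_1,\dots$ be a chain starting at one of them. By Lemma \ref{monotone} and (\ref{upper}),
$$0<\varphi(f_r)\leq C|x|_{f_r}^2,\qquad\varphi(f_{r+2})\geq\varphi(f_r)+c|x|_{f_r}^2.$$
So $\varphi(f_r)\asymp|x|_{f_r}^2$ for $r\geq2$, and $\varphi(f_{r+2})\geq(1+c/C)\varphi(f_r)$. The constants do not depend on the chain. Hence, with a new $c$,
\begin{equation}\label{decay}
|x|_m\geq ce^{cl}\,|x|_{m+l}\qquad(m\in\Z,\ l\geq0).
\end{equation}

The projection onto $x$ along $x'$ is $(\bar G-\mu I)/(\lambda-\mu)$. Its conjugate by $F_m^{-1}$ has norm $|x|_m|x'|_m\geq1$. By (\ref{bounded}), $|x|_m|x'|_m\asymp1$. In the basis $x,x'$ we therefore have
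$$F_m=\begin{pmatrix}|x|_m^{-1}&0\\0&|x|_m\end{pmatrix}E_m,$$
with $E_m$ bounded in $SL_2(\R)$. By (\ref{decay}), $|x|_m$ decays exponentially as $m\to+\infty$ and grows exponentially as $m\to-\infty$. This gives Case 3 and completes the proof of Theorem \ref{main}.

\section{Examples and Discussion}

The first three subsections prove Theorem \ref{QL}.

\subsection{Quasi-Logarithmic Spirals}

Consider embedded polygonal paths in $\R^2-\{0\}$ which tend to the origin at one end and to infinity at the other. Following [{\bf Sch3}, \S7.2], such a path $\Gamma$ is {\it quasi-logarithmic\/} if its images under the powers of some nontrivial homothety form a precompact family. We take this to mean that every sequence of images has a subsequence converging, locally in the Hausdorff sense on $\R^2-\{0\}$, to a path of the same kind.

Let $\Gamma$ be a PLC spiral in standard position. Suppose Case 1 holds. For each $\delta>0$ there is an $m$ with $\delta\diam(K_m)\asymp1$. Since $F_m$ is bounded, the resulting seeds $\delta S_m$ lie in a compact family of seeds in standard position. Convergence of these seeds implies convergence of their spirals, by the uniform nesting $K_{m+N}\subset\rho K_m$. So $\Gamma$ is quasi-logarithmic.

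In the other two cases, take any nontrivial homothety, let $m\to+\infty$, and apply powers of the homothety which give $K_m$ a diameter $\asymp1$. Pass to a subsequence along which, for each fixed $r$, the rescaled $K_{m-r}$ converge. The limits are segments of the line $\R x$, and they exhaust that line as $r\to\infty$. By Lemma \ref{local}(c), $K_{m-r}$ lies in the convex hull of an arc of $\Gamma$ contained in $K_{m-r-C}$. So any limit of the rescaled spirals contains all of $\R x-\{0\}$. No embedded path from infinity to the origin does so.

\subsection{Bounded Examples}

Having non-real eigenvalues is an open condition, so one example of each type suffices.

For $k\geq1$ take the logarithmic spiral of \S\ref{LPS}. The matrix $\bar G$ commutes with multiplication by $z$, so it is multiplication by a complex number $g$. For every unit vector $x$,
$$\operatorname{Im}g=\det(x,\bar Gx)=W(e+V)-W(e).$$
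This is the total change in $W$ over $n$ forward steps and $k$ outward right steps. Any three consecutive vertices of a path form a complex multiple of $(1,z,z^2)$. Let $\Delta>0$ be the bracket of this triple. Averaging (\ref{steps}) over $x$ gives
$$2\Delta\operatorname{Im}g=n\,r(r^2-1)\cos\theta+k\,r(r\cos2\theta-\cos\theta).$$
Both terms are negative, since $r<1$ and $0<\theta<\pi/2$. So $g$ is not real.

For $k=0$ and $n\geq6$, start with the triangle whose vertices are the basis vectors $E_1,E_2,E_3$ of $\R^3$. Trim it near one corner, if necessary, to get a convex $(n-3)$-gon. Add the three vertices $2E_i+E_{i+1}-\delta E_{i+2}$, with $\delta>0$ small. As $\delta\to0$, the terms of (\ref{G}) at the old vertices stay bounded. So $-\delta G$ tends to the circulant matrix $E_{i+2}\mapsto2E_i+E_{i+1}$, which has non-real eigenvalues.

\subsection{Flattening Examples}

Again one example of each type suffices. If $k\geq1$, fix all of a seed except $B_n$, and let $B_n$ tend to $v=A_1$. Let $E$ be an affine function which vanishes on side $1$ and is positive inside the polygon. If $k=0$, fix a convex $(n-1)$-gon, and let an extra vertex tend from outside to an interior point $v$ of one side. Let $E$ vanish on that side and be positive inside.

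In both cases exactly one of the $N_i$ is unbounded. It is a projection of the form $-\delta^{-1}v_\delta\otimes E_\delta$, where $\delta\downarrow0$, $v_\delta\to v$ and $E_\delta\to E$. The others converge to operators $A_i\otimes\nu_i^0$. Hence
$$\operatorname{tr}(G^2)=\frac{2\gamma+o(1)}\delta,\qquad\gamma=-\sum_iE(A_i)\,\nu_i^0(v).$$
By \S3.2, each $E(A_i)\nu_i^0(v)$ is at most $0$. The argument given there shows that the term $i=3$ is negative when $k\geq1$. When $k=0$, every term with $E(A_i)>0$ is negative. So $\gamma>0$.

Now $\operatorname{tr}G=n-k$, and $\det G=O(1/\delta)$ because the unbounded term has rank one. So the characteristic polynomial of $\sqrt\delta\,G$ tends to $\xi^3-\gamma\xi$. For small $\delta$ the eigenvalues of $G$ are real and distinct. This proves Theorem \ref{QL}.

\subsection{Spirals of Type $(4,1)$}

All three cases already occur for the simplest spirals. Take
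$$A_1=(1,0),\quad A_2=(1,1),\quad A_3=(0,1),\quad A_4=(0,0),\quad B_4=(s,0),$$
and put $t=1-s$ and $q=st$. Then (\ref{G}) gives
$$q(I-G)=\begin{pmatrix}-s&0&s\\0&-q&q\\-s&t^2&1-t^2\end{pmatrix}.$$
The characteristic polynomial of this matrix is $\xi^3-q\xi-q^2$, with discriminant $q^3(4-27q)$. At $q=4/27$ the double eigenvalue $-2/9$ has a one-dimensional eigenspace. So Cases 1, 2 and 3 occur for $q>4/27$, $q=4/27$ and $q<4/27$, respectively.

This can be checked without Theorem \ref{main}. The matrix sends the five points of $S_0$ to
$$A_3,\qquad A_4,\qquad B_4,\qquad\Bigl(\frac1{1+t},\frac t{1+t}\Bigr),\qquad\Bigl(\frac12,\frac12\Bigr).$$
These are the points of $S_2$, so the matrix generates the orbit.

The example calls for a correction to [{\bf Sch3}, Theorem 7.2], which states that every PLC spiral of type $(4,1)$ is projectively equivalent to a self-similar path. This holds exactly when $s(1-s)>4/27$. For the other values of $s$, the linear map which shifts the spiral by two has negative real eigenvalues, a possibility that the winding argument given there does not exclude.

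\section{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{7pt}

[{\bf AFIT}] M. Arnold, D. Fuchs, I. Izmestiev, S. Tabachnikov, {\it Cross-ratio dynamics on ideal polygons}, Int. Math. Res. Not., 2022.

[{\bf AI}] Q. Aboud, A. Izosimov, {\it The limit point of the pentagram map and infinitesimal monodromy}, Int. Math. Res. Not., 2022, 5383--5397.

[{\bf Gli}] M. Glick, {\it The limit point of the pentagram map}, Int. Math. Res. Not., 2020; arXiv:1707.02320.

[{\bf Ish}] T. Ishibashi, {\it Fixed point theorem for cluster modular groups}, arXiv:2603.14338, 2026.

[{\bf Izo}] A. Izosimov, {\it Intersecting the sides of a polygon}, arXiv:2012.02400, 2020.

[{\bf Joh}] R. Johnson, {\it Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations {\bf 61}, 1986, 54--78.

[{\bf MB}] G. Mar\'{\i} Beffa, {\it On the integrability of the shift map on twisted pentagram spirals}, arXiv:1406.6740, 2014.

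[{\bf MOT}] S. Morier-Genoud, V. Ovsienko, S. Tabachnikov, {\it 2-frieze patterns and the cluster structure of the space of polygons}, arXiv:1008.3359, 2010.

[{\bf Ogr}] V. Ogranovich, {\it The regular polygon minimizes the ratio of Pl\"ucker coordinates on the positive Grassmannian}, arXiv:2005.00185, 2020.

[{\bf OST1}] V. Ovsienko, R. Schwartz, S. Tabachnikov, {\it The pentagram map: a discrete integrable system}, Comm. Math. Phys. {\bf 299}, 2010, 409--446.

[{\bf OST2}] V. Ovsienko, R. Schwartz, S. Tabachnikov, {\it Liouville-Arnold integrability of the pentagram map on closed polygons}, Duke Math. J. {\bf 162}, 2013.

[{\bf Sch1}] R. Schwartz, {\it The pentagram map}, Experiment. Math. {\bf 1}, 1992, 71--81.

[{\bf Sch2}] R. Schwartz, {\it A conformal averaging process on the circle}, Geom. Dedicata {\bf 117}, 2006.

[{\bf Sch3}] R. Schwartz, {\it Pentagram spirals}, Experiment. Math. {\bf 22}, 2013; arXiv:1304.5708. Our citations refer to the arXiv version of April 2013.

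[{\bf Sol}] F. Soloviev, {\it Integrability of the pentagram map}, Duke Math. J. {\bf 162}, 2013.

[{\bf Tab}] S. Tabachnikov, {\it Variations on R. Schwartz's inequality for the Schwarzian derivative}, arXiv:1006.1339, 2010.

[{\bf Zwi}] M. Zwierzy\'nski, {\it Area-normalized pentagram map dynamics: spectral flattening and elliptic asymptotics}, arXiv:2608.11781, 2026.

\end{document}
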